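# Exact onset of self-trapping in a bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition from Josephson oscillations to self-trapping in the full Gross-Pitaevskii equation, for a repulsive condensate released from a biased double well. For a sufficiently weak link, in up to three dimensions and at any fixed interaction strength, we prove that there is a critical initial imbalance at which the first oscillation is never completed. At this value the condensate leaves the ground state permanently. In one dimension we prove that the critical value is unique, and that the duration of the first oscillation diverges logarithmically, arbitrarily close to threshold. These two statements hold for a step-like bias at any interaction strength, and for a displaced trap below an interaction strength independent of the tunneling rate. Complete depletion of the ground state, previously proposed as a signature of the self-trapping regime, is shown to mark only its onset.

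## I. INTRODUCTION

A repulsive Bose-Einstein condensate shared between two wells responds to a population imbalance in one of two ways. A small imbalance oscillates around zero, while a large one keeps its sign, a phenomenon called macroscopic self-trapping (ST) [1–3]. In the two-mode (TM) model these regimes are divided by a separatrix, where the period diverges logarithmically [1,2]. Quantitative agreement with the Gross-Pitaevskii (GP) equation requires an interaction parameter that accounts for the deformation of the condensates [4–6].

Martínez-Garaot, Pettini and Modugno [7] examined the transition by projecting numerical solutions of the one-dimensional GP equation on Bogoliubov modes [8]. They observed a period that diverges at a critical imbalance. They associated ST with a complete transfer of population out of the ground state, and expected the same picture in higher dimensions.

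The TM approximation does not decide whether such a threshold exists. An infinite period is a statement about all times, and near a separatrix the neglected terms are amplified exponentially. The rigorous reductions known to us hold for finite times, either at weak nonlinearity [9] or near the symmetry-breaking bifurcation [10–13]. In particular, the shadowing theorem of Ref. [12] excludes a neighborhood of the separatrix. An exact threshold manifold is known for a focusing equation with a potential, where it separates scattering from blow-up [14], but that analysis relies on dispersion, which is absent in a trap.

Here we prove that the GP equation has an exact threshold, at which the ground state remains depleted forever. In one dimension we give conditions under which it is unique and obtain the law of divergence. We also correct the criterion of Ref. [7]: the ground-state population is bounded away from zero while the imbalance is trapped. The proofs use Ważewski's shooting argument [15] and invariant cones [16]. The main difficulty is to control the mixing among infinitely many Bogoliubov modes for an unlimited time.

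Section II introduces the model, the two-mode variables (II A) and the Bogoliubov excitations (II B). Section III states the results and then treats the initial state (III A), the two regimes (III B), the onset of ST (III C) and the role of non-linear mixing (III D). Section IV contains the conclusions.

## II. MODEL

We consider

$$
i\partial_t\psi=\Big[-\tfrac12\nabla^2+V+g|\psi|^2\Big]\psi,\qquad \|\psi\|=1, \tag{1}
$$

in dimension $d\le3$, with $g>0$. The potential $V\ge0$ is smooth and even in $x_1$, and its derivatives of order two and higher are bounded. Finite-energy solutions are then global, conserve norm and energy, and depend continuously on the initial state [17]. For $d=1$ the energy space is an algebra and this dependence is smooth.

Let $\psi_g>0$ be the ground state and $\mu$ its chemical potential, and set

$$
h=-\tfrac12\nabla^2+V+g\psi_g^2-\mu,\qquad h\psi_g=0. \tag{2}
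$$

The lowest odd eigenfunction of $h$ is $\chi$, with $h\chi=\Delta\chi$ and $\chi>0$ for $x_1>0$. The projector on the orthogonal complement of $\psi_g$ and $\chi$ is $\Pi$. We fix any constant $A$ and assume

$$
g\le A,\qquad \mu\le A,\qquad V\ge |x|^2/A,\qquad h\ge 1/A\ \text{ on }\operatorname{ran}\Pi . \tag{3}
$$

A weak link means $\Delta\le\Delta_0(A)$. All constants, including those implicit in $O$, $\lesssim$ and $\asymp$, depend only on $A$. We write

$$
\delta=\sqrt\Delta,\qquad \ell=\ln(1/\Delta),\qquad \varepsilon=\delta\ell^3 .
$$

By (3), the energy norm $\|f\|_*^2=\langle f,(h+1)f\rangle$ controls $\||x|f\|$, the $H^1$ norm, and the $L^p$ norms with $2\le p\le6$. For $d=1$ it also controls the $L^\infty$ norm.

An example is the trap of Ref. [7], $V=|x|^2/2+V_0e^{-2x_1^2/w^2}$, with $V_0\to\infty$ and $w^2\ln V_0=2a^2$ fixed. States of bounded energy are precompact in $L^2\cap L^4$, and their limits vanish for $|x_1|<a$. Hence $\psi_g$ and, by min-max, the low eigenvalues of $h$ converge to those of two identical Dirichlet half-spaces, each with a simple ground state. Thus $\Delta\to0$ while (3) holds with fixed $A$.

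After removing the factor $e^{-i\mu t}$, Eq. (1) reads $i\dot\psi=(h+W)\psi$, with $W=g(|\psi|^2-\psi_g^2)$. The conserved energy above the ground state is

$$
\mathcal E=\Delta|\langle\chi,\psi\rangle|^2+\langle\Pi\psi,h\,\Pi\psi\rangle+\|W\|^2/2g . \tag{4}
$$

The initial state is the positive ground state of $V-\sigma v$, and the bias $\sigma\ge0$ is removed at $t=0$. Here $v$ is odd in $x_1$, with

$$
\min(x_1,1)/A\le v\le A(1+|x|)\qquad (x_1>0). \tag{5}
$$

The choice $v=x_1$ is the trap displacement of Ref. [7], and $v=\operatorname{sgn}x_1$ is a step. We follow the imbalance $z=\langle\psi,\operatorname{sgn}(x_1)\psi\rangle$ and the ground-state population $n_g=|\langle\psi_g,\psi\rangle|^2$.

### A. Two-mode model

Let $\psi_{R,L}=(\psi_g\pm\chi)/\sqrt2$. The index $j$ denotes one well and $k$ the other. We decompose

$$
\psi=c_R\psi_R+c_L\psi_L+\xi,\qquad \xi=\Pi\psi,\qquad c_j=r_je^{i\theta_j}, \tag{6}
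$$

and define $n_j=r_j^2-\frac12$, $Z=n_R-n_L$ and $\phi=\theta_L-\theta_R$. Since $Z=2\operatorname{Re}\langle\psi,\psi_g\rangle\langle\chi,\psi\rangle$, we have exactly

$$
n_g\ge Z^2/4 . \tag{7}
$$

We first show that (3) alone makes the two wells almost independent.

**Lemma 1.** *The overlap $\varpi=\psi_R\psi_L$ satisfies*

$$
\|\varpi\|_p\lesssim\Delta\ell\qquad(1\le p\le3,\ \text{and } p=\infty \text{ if } d=1). \tag{8}
$$

*Moreover,*

$$
\eta\equiv\int_0^\infty(1+t)\,\|\psi_L^2e^{-th}\Pi\psi_R^2\|\,dt\lesssim\varepsilon,\qquad \eta\lesssim\delta\varepsilon\ \text{ if } d=1. \tag{9}
$$

*Proof.* Put $S=\chi/\psi_g$, $\langle f\rangle_g=\int f\psi_g^2$, and $\mathcal D(f)=\langle\psi_gf,h\psi_gf\rangle=\frac12\langle|\nabla f|^2\rangle_g$. For Lipschitz $\Psi$, let $\Phi(y)=\int_0^y\Psi'^2$. Testing $h\chi=\Delta\chi$ with $\psi_g\operatorname{sgn}(S)\Phi(|S|)$ gives

$$
\mathcal D\big(\Psi(|S|)\big)=\Delta\big\langle|S|\,\Phi(|S|)\big\rangle_g . \tag{10}
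$$

Let $m_0$ be a median of $S^2$ for the measure $\psi_g^2dx$. Since $\langle S^2\rangle_g=1$, we have $m_0\le2$. Take

$$
f=\operatorname{sgn}(S^2-m_0)\Big(\sqrt{|S^2-m_0|+\Delta}-\sqrt\Delta\Big).
$$

Then $\Phi(y)\lesssim\ell+y$, so $\mathcal D(f)\lesssim\Delta\ell$. The function $f$ is even and has median zero, and the gap in (3) gives $\|\psi_gf\|_*^2\lesssim\Delta\ell$. Because $|S^2-m_0|\le2f^2+\Delta$, Sobolev's inequality yields $\|\psi_g^2(S^2-m_0)\|_p\lesssim\Delta\ell$. The case $p=1$ gives $|m_0-1|\lesssim\Delta\ell$, and (8) follows from $2\varpi=\psi_g^2(1-S^2)$.

Next take $f=(|S|-1)_+$. Equations (8) and (10) give $\langle f\rangle_g\lesssim\Delta\ell$ and $\mathcal D(f)\lesssim\Delta^2\ell$. Hence $\|\psi_gf\|_*\lesssim\Delta\ell$, and we note that $|\psi_j|\le\psi_j+\sqrt2\,\psi_gf$.

By the Feynman-Kac formula and $h\ge0$, the kernel of $e^{-th}$ is nonnegative and $\lesssim1+t^{-d/2}$. In particular $\|\psi_j\|_\infty\lesssim1$. Using $e^{-th}\psi_R=\psi_R+\frac12(1-e^{-t\Delta})(\psi_L-\psi_R)$, we find

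$$
\big\|\,|\psi_L|\,e^{-th}|\psi_R|\,\big\|_p\lesssim\Delta(\ell+t) \tag{11}
$$

for $p=1$, and for $p=\infty$ if $d=1$.

The case $p=1$ bounds the Hilbert-Schmidt norm of $\psi_L^2e^{-th}\psi_R^2$ by $C(1+t^{-d/4})\sqrt{\Delta(\ell+t)}$. For $d=1$, Schur's test bounds its operator norm by $C\Delta(\ell+t)$. Inserting $\Pi$ changes the operator by $O(\Delta(\ell+t))$, by (8). We use these bounds for $t\le C\ell$, and the bound $Ce^{-t/A}$ for larger $t$. This gives (9). ∎

On $x_1<0$ we have $\psi_R^2\le|\varpi|$. Therefore, whenever $\|\xi\|\lesssim\delta$,

$$
z=Z+O(\Delta\ell). \tag{12}
$$

To include the deformation of each condensate, define on $\operatorname{ran}\Pi$ the operators $B_j=g\Pi\psi_j^2\Pi$ and $M_j=h+B_j$, and set

$$
y_j=-gM_j^{-1}\Pi\psi_j^3,\qquad Y_j=\psi_j+y_j,\qquad U=g\langle\psi_j^3,Y_j\rangle . \tag{13}
$$

Then $\|y_j\|_*\lesssim g$ and $hy_j=-g\Pi\psi_j^2Y_j$. Writing $h^{-1}=\int_0^\infty e^{-th}dt$ gives $\|\psi_k^2y_j\|\lesssim g\eta$.

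Also $U=\langle y_j,hy_j\rangle+g\|\psi_jY_j\|^2\asymp g$. The lower bound follows from $1=\int\psi_jY_j\lesssim L^{d/2}\|\psi_jY_j\|+1/L$, obtained by splitting the integral at $|x|=L$. The constant $U$ plays the role of the effective interaction of Refs. [4,5].

We assume $\Lambda\equiv U/\Delta\ge4$ and define

$$
\omega=\Delta\sqrt\Lambda,\qquad \kappa=\sqrt{1-1/\Lambda},\qquad \lambda=\kappa\omega,\qquad z_*=\frac{2\sqrt{\Lambda-1}}{\Lambda}. \tag{14}
$$

We shall repeatedly use $gz_*\asymp\omega$, $\omega z_*\asymp\Delta$, and $\omega\asymp\sqrt g\,\delta\lesssim\delta\lesssim z_*$.

In the time $\tau=\omega t$, the TM model [1] is the flow $dp/d\tau=-\partial_qH$, $dq/d\tau=\partial_pH$, with

$$
H(p,q)=\tfrac12p^2-\sqrt{1-p^2/\Lambda}\,\cos q . \tag{15}
$$

Here $p/\sqrt\Lambda$ is the imbalance and $q$ is the phase difference. The separatrix $H=1$ joins $(\sqrt\Lambda z_*,0)$ to the saddle $(0,\pi)$, whose exponents are $\pm\kappa$.

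### B. Bogoliubov approach

For a small excitation $\alpha+i\beta$ of well $j$, the Bogoliubov equations are $\dot\alpha=h\beta$, $\dot\beta=-M_j\alpha$. Define

$$
G_j=h^{-1/2}\big(h^{1/2}M_jh^{1/2}\big)^{1/2}h^{-1/2},\qquad G_jhG_j=M_j . \tag{16}
$$

The second identity shows that the quasiparticle number $\langle\alpha,G_j\alpha\rangle+\langle\beta,G_j^{-1}\beta\rangle$ is conserved, and that $G_j^{\pm1}$ are bounded in the energy norm. From $h\le M_j\le(1+Cg)h$ and operator monotonicity of the square root, $1\le G_j\le1+Cg$.

The operator $X_j=G_j-1$ solves $hX_j+X_jhG_j=B_j$. Since $hG_j$ is similar to $G_j^{1/2}hG_j^{1/2}\ge1/A$,

$$
X_j=\int_0^\infty e^{-th}B_j\,e^{-thG_j}\,dt . \tag{17}
$$

Lemma 1 then gives

$$
\|X_j\|\lesssim g,\qquad \|B_kX_j\|\lesssim g^2\eta,\qquad \|X_kX_j\|\lesssim\eta . \tag{18}
$$

The same bounds hold with $X_j$ replaced by $G_j^{-1}-1=-X_jG_j^{-1}$.

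We now remove from $\xi$ the static deformation and the mean phase $\bar\theta=(\theta_R+\theta_L)/2$:

$$
\xi=\sum_jc_jn_jy_j+e^{i\bar\theta}\zeta,\qquad \zeta=e^{i\vartheta_j}(\alpha_j+i\beta_j),\qquad \vartheta_j=\theta_j-\bar\theta . \tag{19}
$$

Here $\alpha_j$ and $\beta_j$ are real. Define the real-linear symmetric operators

$$
\mathcal B_j\zeta=e^{i\vartheta_j}B_j\alpha_j,\qquad \mathcal X_j\zeta=e^{i\vartheta_j}\big[X_j\alpha_j+i(G_j^{-1}-1)\beta_j\big],
$$

and put $F_j=\operatorname{Re}\langle\zeta,\mathcal X_j\zeta\rangle$. The variables in which the TM model becomes accurate are

$$
\begin{aligned}
p&=\sqrt\Lambda\,(\tilde N_R-\tilde N_L), & \tilde N_j&=r_j^2+\sqrt2\,n_j\langle y_j,\alpha_j\rangle-F_j,\\
q&=\Theta_L-\Theta_R, & \Theta_j&=\theta_j+\sqrt2\,\langle y_j,\beta_j\rangle .
\end{aligned} \tag{20}
$$

We work in the region $|Z|\le1.11z_*$, $\|\xi\|_*\lesssim\delta$, where both $r_j$ are bounded below. We use $(Z,\phi,\zeta)$ as coordinates, with $n_j$ fixed by $n_R+n_L=-\|\xi\|^2$.

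We write $F=\mathcal O(a)$ if

$$
|F|\lesssim a\qquad\text{and}\qquad |dF|\lesssim a\big(|dZ|/z_*+|d\phi|+\|d\zeta\|/\delta\big).
$$

Functions are measured in $L^2$, after removal of the phase $e^{i\bar\theta}$. The increment $d\zeta$ is measured in $L^2$ if $d=1$, and in the energy norm otherwise.

All remainders below are finite sums of products of $n_j=\mathcal O(z_*)$, of $\xi,\zeta=\mathcal O(\delta)$, and of smooth functions of $r_j$ and $\phi$. The bound on the differential therefore follows from the product rule. For $d=1$ the differentiated factor is placed in $L^2$ and the others in $L^\infty$. The same applies to the remainder in (12).

**Lemma 2.** *In this region $p=\sqrt\Lambda Z+\mathcal O(\delta)$ and $q=\phi+\mathcal O(\delta)$, and every solution of (1) obeys*

$$
\frac{dp}{d\tau}=-\partial_qH+\mathcal O(\varepsilon),\qquad \frac{dq}{d\tau}=\partial_pH+\mathcal O(\varepsilon). \tag{21}
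$$

*Proof.* The first two statements follow from (18) and (20). Substituting (6) and (19) in $W$ gives exactly

$$
\psi_jW=g\psi_j^2(n_jY_j+2r_j\alpha_j)+R_j, \tag{22}
$$

$$
\begin{aligned}
R_j={}&2g\psi_j^2\big[n_j^2y_j+\operatorname{Re}(\bar c_jc_k)\,n_ky_k\big]+g\psi_j|\xi|^2\\
&+g\varpi\big[n_k\psi_k+2\operatorname{Re}(\bar c_k\xi)+(2\operatorname{Re}\bar c_Rc_L-1)\psi_j\big].
\end{aligned} \tag{23}
$$

By Lemma 1, $R_j=\mathcal O(\omega\varepsilon)$. Also $W=\mathcal O(\omega)$, $W\xi=\mathcal O(\omega\delta)$ and $\sqrt2\,r_j=1+\mathcal O(z_*)$.

The amplitudes obey $i\dot c_j=\frac\Delta2(c_j-c_k)+\langle\psi_j,W\psi\rangle$. Since $W$ is real,

$$
\dot n_j=-\Delta\operatorname{Im}(\bar c_jc_k)+2\operatorname{Im}\big[\bar c_j\langle\psi_jW,c_k\psi_k+\xi\rangle\big].
$$

In this expression the term $c_k\psi_k$ contributes $\mathcal O(\omega\Delta\ell)$. The static part of $\xi$ contributes $\mathcal O(\Delta\varepsilon)$, because only $y_k$ survives in the imaginary part. Inserting (22) here and in the equation for the phase, we obtain

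$$
\dot n_j=-\Delta\operatorname{Im}(\bar c_jc_k)-\sqrt2\,n_j\langle hy_j,\beta_j\rangle+2\langle B_j\alpha_j,\beta_j\rangle+\mathcal O(\Delta\varepsilon), \tag{24}
$$

$$
\dot\theta_j=\frac\Delta2\Big(\frac{r_k}{r_j}\cos\phi-1\Big)-Un_j-\sqrt2\,g\langle\psi_j^3,\alpha_j\rangle+\mathcal O(\omega\varepsilon). \tag{25}
$$

In particular $\dot n_j=\mathcal O(\Delta)$ and $\dot\theta_j=\mathcal O(\omega)$. The projection on $\operatorname{ran}\Pi$ gives

$$
i\dot\zeta=(h+\mathcal B_R+\mathcal B_L+\dot{\bar\theta})\zeta+\mathcal R, \tag{26}
$$

$$
e^{i\bar\theta}\mathcal R=\Pi W\xi+\sum_j\Big[2n_je^{i\theta_j}B_j\alpha_j+c_j\Pi R_j-iy_j\frac{d(c_jn_j)}{dt}\Big], \tag{27}
$$

so that $\mathcal R=\mathcal O(\omega\varepsilon)$. In the frame of well $j$, Eq. (26) becomes

$$
\dot\alpha_j+i\dot\beta_j=h\beta_j-iM_j\alpha_j-ie^{i(\theta_k-\theta_j)}B_k\alpha_k+\mathcal O(\omega\varepsilon).
$$

The term $B_k\alpha_k$ is negligible when paired with $y_j$ or acted on by $\mathcal X_j$, by Lemma 1 and (18). Hence

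$$
\begin{aligned}
\tfrac{d}{dt}\langle y_j,\beta_j\rangle&=g\langle\psi_j^3,\alpha_j\rangle+\mathcal O(\omega\varepsilon),\\
\tfrac{d}{dt}\big(n_j\langle y_j,\alpha_j\rangle\big)&=n_j\langle hy_j,\beta_j\rangle+\mathcal O(\Delta\varepsilon),\\
\dot F_j&=2\langle B_j\alpha_j,\beta_j\rangle+\mathcal O(\Delta\varepsilon).
\end{aligned}
$$

For the last line, the single-well flow conserves $\|\zeta\|^2+F_j$ and changes $\|\zeta\|^2$ at the rate $-2\langle B_j\alpha_j,\beta_j\rangle$.

The corrections in (20) thus cancel the terms containing $\alpha_j$ and $\beta_j$ in (24) and (25). Taking differences between the wells and using $2r_Rr_L=\sqrt{1-Z^2}+\mathcal O(\Delta)$ gives (21). ∎

The remainders in (21) do not grow with time. They are controlled by $\|\xi\|_*$, which the conserved energy (4) bounds forever.

## III. RESULTS AND DISCUSSION

We show in Sec. III A that the initial imbalance $z_0=z(0)$ increases strictly with $\sigma$ until it has covered $I=[z_*/2,\,1.1z_*]$. We therefore use $z_0\in I$ as the parameter.

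We say that a *reversal* occurs when $z=-z_*/4$. A *phase slip* occurs when $\phi$, followed continuously from $\phi(0)=0$, reaches $3\pi/2$. These events identify the Josephson and ST regimes, respectively. Let $t_1\in(0,\infty]$ be the time of the first such event. In the TM model near threshold, $t_1$ is half the Josephson period, up to $O(1/\lambda)$.

**Theorem 1.** *Let $d\le3$ and assume (3), (5), $\Lambda\ge4$ and $\Delta\le\Delta_0(A)$.*

*(a) There is a $z_c\in I$ for which $t_1=\infty$. Every such value satisfies $z_c=z_*[1+O(\varepsilon)]$, and its solution obeys, for all $t\ge0$,*

$$
n_g(t)\lesssim e^{-\lambda t}+\varepsilon^2,\qquad |z(t)|\lesssim z_*\big(e^{-\lambda t/2}+\varepsilon\big). \tag{28}
$$

*(b) There are constants $C,c>0$ such that, if $D\equiv|z_0/z_*-1|\ge C\varepsilon$, then $t_1<\infty$ and the following holds for $0\le t\le\max\{t_1,\,cD/(\lambda\varepsilon)\}$.*

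- *If $z_0<z_*$, the first event is a reversal and $n_g(t)\gtrsim D$.*
- *If $z_0>z_*$, the first event is a phase slip, $z(t)\gtrsim z_*\sqrt D$, and $n_g(t)\gtrsim z_*^2D$.*

**Theorem 2.** *In addition let $d=1$, and assume either $v=\operatorname{sgn}x$ or $g\le g_0(A)$, where $g_0>0$ is independent of $\Delta$. Then $z_c$ is unique. The first event is a reversal for every $z_0<z_c$ in $I$, and a phase slip for every $z_0>z_c$ in $I$. Uniformly for $z_0\ne z_c$,*

$$
t_1=\frac{1+O(\Delta^{1/4}\ell^3)}{\lambda}\,\ln\frac{z_c}{|z_0-z_c|}+O(1/\lambda). \tag{29}
$$

No lower bound on $|z_0-z_c|$ is required in (29). It may be arbitrarily small compared with the error of the TM approximation.

### A. Initial state

The biased ground state solves $(h+W)\psi=(\sigma v+\tilde\mu)\psi$, where $\tilde\mu$ is the shift of the chemical potential. It is unique. It depends smoothly on $\sigma$, because the linearized operator on real functions is strictly positive.

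Starting from $\sigma=0$, we follow this state while $|Z|\le1.11z_*$, $\|\zeta\|_*\lesssim\delta$ and $\sigma\lesssim\omega$. Then $\theta_j=0$ and $\zeta$ is real. In this subsection the symbol $\mathcal O$ uses the energy norm for $d\zeta$ and includes the increment $|d\sigma|/\omega$.

Projection on $\psi_j$ shows that $\tilde\mu=\mathcal O(\omega)$. Using (22), the projections on $\operatorname{ran}\Pi$ and on $\psi_j$ are

$$
(h+B_R+B_L)\zeta=\sigma\,\Pi v\sum_jr_j\psi_j+\mathcal O(\omega\varepsilon), \tag{30}
$$

$$
\frac\Delta2\Big(1-\frac{r_k}{r_j}\Big)+Un_j+\sqrt2\,g\langle\psi_j^3,\zeta\rangle=\tilde\mu+\sqrt2\,\sigma\langle\psi_j,v\psi_g\rangle+\mathcal O(\omega\varepsilon). \tag{31}
$$

Pairing (30) with $y_j$ gives $g\langle\psi_j^3,\zeta\rangle=-\sigma\langle y_j,v\psi_g\rangle+\mathcal O(\omega\varepsilon)$. The difference of the two equations (31) is therefore

$$
UZ+\frac{\Delta Z}{\sqrt{1-Z^2}}=\bar v\sigma+\mathcal O(\omega\varepsilon),\qquad \bar v=\sqrt2\,\langle Y_R-Y_L,v\psi_g\rangle . \tag{32}
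$$

We claim that $\bar v\asymp1$. Let $M=h+g(\psi_R^2+\psi_L^2)$, and let $Y$ be the multiple of $M^{-1}\chi$ with $\langle\chi,Y\rangle=\sqrt2$. Since $\Pi M(Y_R-Y_L)=O(\varepsilon)$, we have $\|Y_R-Y_L-Y\|\lesssim\varepsilon$. Positivity of the Dirichlet resolvent gives $Y>0$ for $x_1>0$. Moreover $\int_{x_1>0}Y\psi_g=1/\sqrt2+O(\varepsilon)$, and a slab $0<x_1<b$ contributes only $O(\sqrt b)$ to this integral. The claim now follows from (5).

Equations (30) and (32) give $\sigma\lesssim\omega$ and $\|\zeta\|_*\lesssim\omega$. For small $\Delta$, the constants here are independent of those used to define the continuation. The continuation therefore proceeds until $Z=1.11z_*$.

Differentiating (30) and (32), and absorbing the remainders, gives $\partial_\sigma Z\asymp z_*/\omega$ and $\|\partial_\sigma\zeta\|_*\lesssim1$. By (12), $z_0$ is strictly increasing and covers $I$. With a prime denoting $z_*\partial/\partial z_0$, at $t=0$ we have

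$$
p=\sqrt\Lambda z_0+O(\varepsilon),\quad q=0,\qquad p'=2\kappa+O(\varepsilon),\quad q'=0,\qquad \|\zeta'\|_*\lesssim\delta . \tag{33}
$$

Equation (4) gives $\mathcal E\lesssim\Delta$, and hence $\|\xi(t)\|_*\lesssim\delta$ for all times. The initial value $H_0$ of $H$ satisfies $H_0-1\asymp z_0/z_*-1$, up to an error $O(\varepsilon)$.

For the step we can compute the energy. In this case $\bar v=2+O(\varepsilon)$, and the Hellmann-Feynman theorem gives $d\mathcal E=\sigma\,dz_0$. Integrating (32),

$$
\mathcal E=\tfrac12\Delta(1+H_0)+O(\Delta\varepsilon)\qquad(v=\operatorname{sgn}x_1). \tag{34}
$$

### B. Josephson and self-trapping regimes

The planar systems (15) form a compact family, with $1/\Lambda\in[0,1/4]$, so the choices below are uniform in $\Lambda$. In our region $\partial_pH$ has the sign of $p$, and the only equilibria are $(0,0)$ and $(0,\pi)$, modulo $2\pi$ in $q$. Since $H(p,q)\ge H(p,0)$, the condition $|Z|\le1.11z_*$ persists as long as $H-H_0$ is small.

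Near the saddle put $u=\kappa p+q-\pi$, $s=\kappa p-q+\pi$ and $P=(u,s)$. Then $H-1=us/2+O(|P|^3)$, and Lemma 2 gives

$$
\frac{du}{d\tau}=\kappa u+O(|P|^2+\varepsilon),\qquad \frac{ds}{d\tau}=-\kappa s+O(|P|^2+\varepsilon). \tag{35}
$$

Fix a small square $Q=\{|u|\le\rho,\ |s|\le\rho\}$. For small $\Delta$, every GP trajectory crosses the sides $|s|=\rho$ strictly inward and the sides $|u|=\rho$ strictly outward. Neither event occurs inside $Q$.

On $Q$ we have $H-1=O(\rho^2)$, so a departing orbit follows an outgoing branch of the separatrix. An exit through $u=\rho$ is followed, within a bounded time, by a phase slip. An exit through $u=-\rho$ is likewise followed by a reversal. Here and below, (21) and Gronwall's inequality transfer bounded-time statements from the TM model to the GP equation.

Choose $\tau_0$ so large that the incoming separatrix is well inside $Q$ at that time. Then choose $\rho_1$ so small that all solutions with $z_0\in I_0=\{|z_0/z_*-1|\le\rho_1\}$ are inside $Q$ at $\tau_0$, with no earlier event. Outside $I_0$ and at its endpoints, the TM orbit is separated from the separatrix. There a reversal occurs first if $z_0<z_*$, and a phase slip if $z_0>z_*$, within a bounded time. The constants are chosen in the order $\rho,\tau_0,\rho_1,\Delta_0$.

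Suppose that a trajectory stays in $Q$ during $[\tau_0,\tau_1]$. Integrate the equation for $s$ forward from $\tau_0$ and that for $u$ backward from $\tau_1$. Since $\kappa\ge\sqrt3/2$, the quadratic terms can be absorbed for small $\rho$, and

$$
|P(\tau)|\lesssim e^{-(\tau-\tau_0)/2}+e^{-(\tau_1-\tau)/2}+\varepsilon . \tag{36}
$$

In $Q$ we also have $dH/d\tau=O(\varepsilon|P|)$. Hence $H=H_0+O(\varepsilon)$ during the first $4\ell$ units of the stay. If the stay lasts that long, (36) gives $|P|\lesssim\varepsilon$ at $\tau_0+2\ell$. Then $H_0=1+O(\varepsilon)$, that is, $D\lesssim\varepsilon$.

We can now prove Theorem 1(b). For $D\ge C\varepsilon$ the stay is shorter than $4\ell$, so $t_1<\infty$ and $H=H_0+O(\varepsilon)$ up to $t_1$. In addition $|H-H_0|\lesssim\varepsilon\tau$ by (21). On the stated time interval, $H-1$ therefore keeps its sign and has size comparable to $D$.

If $H>1$, then $p^2\ge2(H-1)\gtrsim D$. The imbalance stays $\gtrsim z_*\sqrt D$, which excludes a reversal, and (7) gives $n_g\gtrsim z_*^2D$.

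If $H<1$, the inequality $H(p,\pi)\ge1$ excludes a phase slip. Furthermore,

$$
n_g=\tfrac12|c_R+c_L|^2=\tfrac12\big(1+\tfrac12p^2-H\big)+O(\delta)\gtrsim D .
$$

This proves Theorem 1(b). ∎

### C. Onset of self-trapping

Let $I_\pm$ be the set of $z_0\in I_0$ whose trajectories leave $Q$ through $u=\pm\rho$. The exits are transversal and the GP flow is continuous, so these disjoint sets are relatively open. They contain the right and left endpoints of $I_0$, respectively. Since $I_0$ is connected, some $z_c$ belongs to neither. Its trajectory never leaves $Q$, and $t_1=\infty$.

Conversely, $t_1=\infty$ requires an infinite stay in $Q$. By Sec. III B this implies $|z_c/z_*-1|\lesssim\varepsilon$. Letting $\tau_1\to\infty$ in (36) gives $|P|\lesssim e^{-\tau/2}+\varepsilon$. Finally,

$$
n_g=\tfrac12(r_R-r_L)^2+r_Rr_L(1+\cos\phi)\lesssim Z^2+(\phi-\pi)^2\lesssim|P|^2+\delta^2 .
$$

Together with (12), this gives (28) and proves Theorem 1(a). ∎

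At threshold the condensate is thus transferred permanently to the antisymmetric state $\chi$, up to a population $O(\Delta\ell^6)$.

This is not what happens within the ST regime. At any time, (7) and (12) show that $n_g=0$ forces $z=O(\Delta\ell)$. Complete depletion is therefore incompatible with a trapped imbalance. The lower bound $z^2/4$ is small when $\Lambda$ is large, which may explain why $n_g$ appears to vanish in the simulations of Ref. [7].

### D. Non-linear mixing

Mixing among the higher modes could make the outcome depend erratically on $z_0$ inside the window $D\lesssim\varepsilon$. To exclude this, we show that perturbations of these modes grow more slowly than the instability of the saddle. From now on $d=1$, and a prime again means $z_*\partial/\partial z_0$.

Let $\mathbf w=(p',q')$. Lemma 2 and its first two statements give $|Z'|/z_*+|\phi'|\lesssim|\mathbf w|+\|\zeta'\|$.

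The derivative $\zeta'$ itself is not a suitable variable. Changing the phases rotates the operators $\mathcal B_j$ and drives $\zeta'$ at the fast rate $g$. We use instead

$$
\nu=\zeta'+\sum_j\vartheta_j'\,i\mathcal X_j\zeta,\qquad \|\nu\|_{\mathcal N}^2=\operatorname{Re}\langle\nu,(1+\mathcal X_R+\mathcal X_L)\nu\rangle . \tag{37}
$$

This norm is equivalent to the $L^2$ norm. Indeed, each $1+\mathcal X_j$ is uniformly positive, and (18) gives

$$
1+\mathcal X_R+\mathcal X_L=(1+\mathcal X_R)^{1/2}(1+\mathcal X_L)(1+\mathcal X_R)^{1/2}+O(\eta).
$$

Put $\mathcal A_j=-i(h+\mathcal B_j)$ and $\mathcal A=-i(h+\mathcal B_R+\mathcal B_L)$. Then $\partial_{\vartheta_j}\mathcal A=[i,\mathcal A_j]$. By (16), $i(1+\mathcal X_j)$ commutes with $\mathcal A_j$. When (26) is differentiated and written for $\nu$, the fast driving therefore reduces to

$$
\sum_j\vartheta_j'\big([i,\mathcal A_j]+[i\mathcal X_j,\mathcal A]\big)\zeta=\sum_j\vartheta_j'\,[i\mathcal X_j,-i\mathcal B_k]\zeta .
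$$

By (18), this is $O(g^2\eta\delta|\phi'|)$.

To estimate the other terms, set

$$
\varrho=g\big(|Z|+\|\xi\|_*\big)+\omega\varepsilon .
$$

We have $\|W\|_\infty+g\|\zeta\|_*\lesssim\varrho$ and $|\dot\theta_j|\lesssim\Delta+\varrho$. As maps on $L^2$, the $\zeta$-derivatives of $\dot c_j$ and $\dot\theta_j$ are $O(g)$, and that of $\dot n_j$ is $O(\varrho)$.

Apart from the time derivative in (27), each term of $\mathcal R$ contains either an overlap factor, or $g$ times at least two of the factors $n_j,\xi,\zeta$. Consequently $\|\partial_\zeta\mathcal R\|\lesssim\varrho$. Its derivatives in $Z$ and $\phi$ are controlled by $\mathcal R=\mathcal O(\omega\varepsilon)$.

The remaining terms come from $(\dot{\bar\theta})'\zeta$ and from the time dependence of the correction in (37). The same estimates bound them by $C(\varrho\|\nu\|+\omega\varepsilon|\mathbf w|)$. We obtain

$$
\dot\nu=\mathcal A\nu-i\dot{\bar\theta}\nu+O\big(\varrho\|\nu\|+\omega\varepsilon|\mathbf w|\big). \tag{38}
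$$

Each $\mathcal A_j$ conserves the form $1+\mathcal X_j$, and $-ih$ conserves the $L^2$ norm. Thus $\mathcal A$ changes $\|\nu\|_{\mathcal N}$ only through the products $\mathcal X_j\mathcal B_k$. The resulting relative rate is $O(g^2\eta)=O(\omega\varepsilon)$, by the one-dimensional bound in (9). The term $-i\dot{\bar\theta}\nu$ and the time dependence of $\mathcal X_j$ contribute a rate $O(g\max_j|\dot\theta_j|)=O(\varrho)$.

Set $m=\Delta^{1/4}\|\nu\|_{\mathcal N}/\delta$ and $\varepsilon_1=\Delta^{1/4}\ell^3$. If $J$ is the Jacobian of the TM vector field, (21) and (38) give

$$
\frac{d\mathbf w}{d\tau}=J\mathbf w+O\big(\varepsilon_1(|\mathbf w|+m)\big),\qquad \frac{dm}{d\tau}\le C\frac{\varrho}{\omega}\,m+C\varepsilon_1|\mathbf w| . \tag{39}
$$

Energy conservation now controls the mixing rate. Since $|\langle\chi,\psi\rangle|^2=1-n_g-\|\xi\|^2$, Eq. (4) implies $\|\xi\|_*^2\lesssim\mathcal E-\Delta+\Delta n_g$. In $Q$ we have $n_g\lesssim\rho^2$, and therefore

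$$
\varrho/\omega\lesssim\rho+\sqrt{g\,(\mathcal E/\Delta-1)_+}+\varepsilon .
$$

The square root is small for $g\le g_0$, because $\mathcal E\lesssim\Delta$. For the step bias it is $O(\sqrt{\rho_1+\varepsilon})$ on $I_0$, by (34). In either case we can arrange that $C\varrho/\omega\le1/4$ throughout every stay in $Q$.

Consider the cone $|s'|\le u'$, $m\le u'$. We first check that the tangent vector enters it.

Along the TM separatrix, $\nabla H\cdot\mathbf w$ is conserved, and it is positive for the initial vector (33). Thus $\mathbf w$ is independent of the decaying solution of the variational equation, which is tangent to the orbit. It therefore grows and turns toward the unstable direction. Its sign there is $u'>0$, because $H-1\simeq us/2$ and $s>0$.

Taking $\tau_0$ large and then $\rho_1$ small, we deduce from (33), (39) and Gronwall's inequality that

$$
u'\asymp1,\qquad |s'|\le u'/2,\qquad m\lesssim\varepsilon_1
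$$

at $\tau_0$, for every $z_0\in I_0$.

Inside $Q$ and inside the cone, (39) reads

$$
\begin{aligned}
du'/d\tau&=\big[\kappa+O(|P|+\varepsilon_1)\big]u',\\
d|s'|/d\tau&\le-\kappa|s'|+C(\rho+\varepsilon_1)u',\\
dm/d\tau&\le m/4+C\varepsilon_1u' .
\end{aligned}
$$

The cone is invariant because $\kappa\ge\sqrt3/2$. By (36), $\int|P|\,d\tau\lesssim1+\varepsilon\tau$. Hence, for as long as the trajectory stays in $Q$,

$$
\ln u'(\tau)=\kappa\tau\,[1+O(\varepsilon_1)]+O(1). \tag{40}
$$

Fix a critical value $z_c$. Integrating (35) backward from infinity gives $|u(\tau;z_c)|\lesssim\rho^2+\varepsilon$, which is less than $\rho/2$.

Let $I_\tau$ be the largest subinterval of $I_0$ containing $z_c$ whose trajectories all remain in $Q$ during $[\tau_0,\tau]$. These intervals are closed and nested. By (40), $u(\tau;\cdot)$ is strictly increasing on $I_\tau$, and the length of $I_\tau$ tends to zero.

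Take $z_0>z_c$ in $I_0$, and let $\tau_*$ be the last time at which $z_0\in I_\tau$. If $u(\tau_*;z_0)<\rho$, monotonicity gives $|u(\tau_*;\cdot)|<\rho$ on all of $[z_c,z_0]$. All these trajectories would then remain in $Q$ slightly longer, a contradiction. Thus the trajectory exits through $u=\rho$ at $\tau_*$, and a phase slip follows. Moreover,

$$
1\asymp u(\tau_*;z_0)-u(\tau_*;z_c)=\frac1{z_*}\int_{z_c}^{z_0}u'(\tau_*;y)\,dy .
$$

Inserting (40), and using $\omega t_1=\tau_*+O(1)$, gives (29). For $z_0<z_c$ the same argument gives an exit through $u=-\rho$ and a reversal. Outside $I_0$, both $\lambda t_1$ and the logarithm in (29) are bounded. This proves Theorem 2. ∎

## IV. CONCLUSIONS

We have proved that the threshold observed in Ref. [7] exists in the GP equation itself. For a weak link and any fixed repulsion, in one, two or three dimensions, there is an initial imbalance at which neither a reversal nor a phase slip ever occurs. The condensate then stays close to the antisymmetric state for all later times. Depletion of the ground state identifies this onset, while the ground-state population remains positive during self-trapping.

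In one dimension, for a step bias at any interaction or a displaced trap with $g\le g_0$, the threshold has zero width and obeys the logarithmic law (29). Under these conditions energy conservation keeps the mixing of the Bogoliubov modes slower than the instability of the antisymmetric state.

The results have three limitations. We have not computed $\Delta_0$ or $g_0$, so the particular numerical parameters of Ref. [7] are not certified. For $d=2,3$, and for a displaced trap with $g>g_0$, the critical values are confined to a window of relative width $O(\varepsilon)$, but their uniqueness remains open. Finally, away from $z_c$ our classification concerns the first event and the time interval in Theorem 1(b). It does not assert that self-trapping lasts forever.
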